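\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\M{\mathbf M}
\def\E{\mathbf E}
\def\P{\mathbf P}
\def\eps{\varepsilon}
\def\lk{[\![}
\def\rk{]\!]}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The optimal area condition for embedded $H$-surfaces]{The optimal area condition in the Plateau problem for embedded $H$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth closed curve in $\R^3$ which spans the area $A$ bounds an embedded surface of constant mean curvature $H$ whenever $H^2A\le 2\pi/3$. For a circle the exact range is $H^2A\le\pi$. We prove that the circle is not extremal and that the constant $2\pi/3$, which goes back to Steffen, cannot be improved. For every $c>2\pi/3$ we construct an analytic Jordan curve and a number $H$ with $H^2A<c$ for which the Plateau problem has no embedded solution of any genus and no locally minimizing current as a solution. For every $c>5\pi/6$ the curve can be taken planar and star-shaped. We also obtain the optimal constant for hypersurfaces in every dimension.
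\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The history of the problem}
Given an oriented Jordan curve $\Gamma\subset\R^3$ and a function $H\colon\R^3\to\R$, the Plateau problem asks for a surface with boundary $\Gamma$ and mean curvature $H$. Solutions can only be expected when $H$ is small compared with the size of $\Gamma$. If size is measured by the radius $R$ of a ball containing $\Gamma$, the optimal condition is known. Hildebrandt \cite{Hi} proved existence for $|H|\le1/R$, and Heinz \cite{He} showed that a circle of radius $R$ bounds no surface of constant mean curvature larger than $1/R$.

For long or thin curves the least spanning area $A_\Gamma$ is a better measure. The first existence theorem in terms of $A_\Gamma$ is due to Wente \cite{We}. Steffen \cite{St1,St2} derived from his isoperimetric condition on $H$ that
\begin{equation}\label{steffen}
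 \sup|H|^2\,A_\Gamma\le\tfrac{2\pi}3
\end{equation}
is sufficient for the existence of a solution of disk type. Duzaar \& Fuchs \cite{DF} obtained the analogous result for integer multiplicity currents in all dimensions. For constant $H$ in $\R^3$ the minimizing currents are embedded surfaces, see \cite{Du,DSt}. Duzaar \& Scheven \cite{DS} showed that the isoperimetric condition also confines the gradient flow of the $H$-energy under a Plateau boundary condition. In particular they obtained global weak solutions of the flow up to the same threshold \eqref{steffen}.

The example of Heinz shows that the constant in \eqref{steffen} cannot exceed $\pi$. The question of the best constant has remained, with the circle as the expected extremal. We refer to \cite{St3,Str} for accounts of the problem and to \cite{LM} for convex planar curves. To our knowledge no obstruction below $\pi$ was known, even for embedded surfaces. Here we settle the question for embedded surfaces and for minimizing currents. The best constant is $2\pi/3$.

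\subsection{Formulation of the problem and results}
We work with hypersurfaces in $\R^{n+1}$, $n\ge2$, and write $\alpha_k$ for the volume of the unit ball in $\R^k$. For an integer valued $BV$-function $j$, let $\partial\lk j\rk$ be the boundary of the $(n+1)$-current with multiplicity $j$. It is oriented by the unit normal $\nu$ which points towards smaller values of $j$. A hypersurface oriented by $\nu$ has mean curvature $H$ if its mean curvature vector is $-nH\nu$. Thus the unit sphere with its outer normal has $H=1$.

\begin{definition}\label{def:sol}
Let $\Gamma$ be a smooth closed oriented $(n-1)$-dimensional submanifold and let $H\colon\R^{n+1}\to\R$ be bounded and continuous. An \textbf{$H$-solution} for $\Gamma$ is an integer multiplicity rectifiable $n$-current $T$ with compact support, finite mass and $\partial T=\Gamma$, which has the following property. Every point outside $\Gamma$ has a neighborhood $O$ in which $T=\partial\lk j\rk$ and at least one of these conditions holds.
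\begin{enumerate}
\item[(a)] \emph{No crossing.} In suitable Euclidean coordinates, $T$ is a sum of finitely many oriented $C^2$-graphs $u_1\le\dots\le u_m$ over a common disk, each with mean curvature $H$.
\item[(b)] \emph{Local minimality.} The function $j$ minimizes $\int_O|Dj|-n\int_OHj\,dx$ among all $\tilde\jmath\in BV(O,\Z)$ such that $\spt(\tilde\jmath-j)\Subset O$ and $\|\tilde\jmath-j\|_{L^1}$ is sufficiently small.
\end{enumerate}
\end{definition}

Condition (a) covers all compact embedded hypersurfaces with boundary $\Gamma$ and mean curvature $H$, whatever their topology and whether or not they are stable. It also allows multiplicities and self-touching. Condition (b) covers the solutions found by the direct method, including singular ones.

Let $A_\Gamma$ be the least mass of an integer multiplicity current with boundary $\Gamma$. By the known theory, recalled in Proposition \ref{prop:exist}, an $H$-solution exists whenever
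\begin{equation}\label{cond}
 \sup|H|^n\,A_\Gamma\le\tfrac12\alpha_{n+1}.
\end{equation}
For $n=2$ this is \eqref{steffen}. Round spheres $\Gamma$ would suggest the larger constant $\alpha_n$. Our main result is the following.

\begin{theorem}\label{main}
For every $n\ge2$ and $\eps>0$ there is a domain $\Omega$ in the upper half of the unit sphere $S^n$, star-shaped about the north pole and with real analytic boundary, such that
$$
 \HH^n(\Omega)<\tfrac12\alpha_{n+1}+\eps
$$
and the following holds. Orient $\Omega$ by the inner normal of $S^n$ and let $\Gamma=\partial\Omega$. Then there is no $H$-solution for $\Gamma$ if $\inf H\ge1+\eps$. In particular, the constant in \eqref{cond} is optimal in every dimension.
\end{theorem}

The value $\alpha_n$ fails even for flat boundaries, and then for both signs of $H$.

\begin{theorem}\label{main2}
For every $n\ge2$ and $\eps>0$ there is a star-shaped domain $\Omega$ in the unit ball of $\R^n\times\{0\}$, with real analytic boundary and
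$$
 \HH^n(\Omega)<\tfrac12\alpha_n+\tfrac14\alpha_{n+1}+\eps,
$$
such that there is no $H$-solution for $\Gamma=\partial\Omega$ if $\inf|H|\ge1+\eps$.
\end{theorem}

Two questions are not decided here. Our theorems do not exclude parametric solutions which cross themselves, so the best constant for arbitrary branched immersed disks remains open. We also do not claim that the constant in Theorem \ref{main2} is optimal among flat boundaries.

\subsection{Technical aspects of the proofs}
This subsection is motivation only. For simplicity let $n=2$ and $H=1$.

\subsubsection*{Attaining the isoperimetric barrier}
As in \cite{DS}, the isoperimetric inequality is an energy barrier which a descent of the $H$-energy cannot cross. We look for a boundary at which the barrier just fails to stop the descent. Start from a spanning surface of area $A$, hence of energy $A$. Once the swept volume equals that of the unit ball, the energy is at least $\frac{4\pi}3-A$. The two levels coincide for $A=\frac{2\pi}3$. Equality requires the swept region to be a unit ball whose boundary contains the initial surface. It also requires that the descent reach this ball without losing energy.

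\subsubsection*{A descent without loss}
Let $s$ be the polar angle on $S^2$. Suppose that the initial surface consists of many thin teeth along the meridians, which cover the fraction $\theta(s)$ of the parallel at latitude $s$. Now sweep out the lens between $S^2$ and a second unit sphere through this parallel. The wetted teeth disappear from the surface, and the gaps between them are added to it. For $\theta(s)=\cos^2s$ and $c=\cos s$, the change in energy is
$$
 4\pi(1-c)-2\cdot\tfrac{2\pi}3(1-c^3)-2\cdot\tfrac{2\pi}3(2-3c+c^3)=0 .
$$
The lens becomes the ball at $s=\frac\pi2$, and the teeth have total area $\frac{2\pi}3$. In the language of wetting, the opening angle $\gamma=2s$ of the lens satisfies Cassie's law $\cos\gamma=2\theta-1$, see \cite{Ca}.

\subsubsection*{Sliding along the boundary}
An energy computation does not exclude solutions, because a surface could be pinned at the scale of the teeth. Such pinning is typical of heterogeneous walls, cf. \cite{AD,CM}. We avoid it by using the freedom of the Plateau condition: a surface may slide along $\Gamma$, and our teeth point in the direction of motion. At the first contact of a lens with a solution we rescale to the width of the teeth. The limit is excluded by sliding a slightly tilted periodic minimal graph of the type studied by Scherk and by Jenkins \& Serrin \cite{JS}. This graph plays the role of the corrector in the perturbed test function method of Evans \cite{Ev}. To pass to the limit without area or curvature bounds we use a maximum principle for closed sets, a one-sided variant of the one of White \cite{Wh}.

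\subsection{Applications}
Since $A_\Gamma\le\HH^n(\Omega)$, the case $n=2$ with constant $H=1+\eps$ gives the following.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For every $c>\frac{2\pi}3$ there are an oriented analytic Jordan curve $\Gamma\subset\R^3$ and a constant $H$ with $H^2A_\Gamma<c$ such that $\Gamma$ bounds no compact embedded oriented surface of mean curvature $H$.
\item[(ii)] For every $c>\frac{5\pi}6$ there are a star-shaped analytic plane curve enclosing an area $A$, and a constant $H>0$ with $H^2A<c$, such that the curve bounds no compact embedded surface of constant mean curvature $\pm H$.
\end{enumerate}
\end{corollary}

As $\Omega$ is a disk, the same statements hold with the least area of spanning disks in place of $A_\Gamma$. The curves in (i) lie on the unit sphere. They are therefore asymptotically extremal for Hildebrandt's condition and for Steffen's condition at the same time.

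\section{Notation and preliminaries}

\subsection{Notation}
We write $e=e_{n+1}$. The open ball with center $p$ and radius $r$ is $B_r(p)$. Mass and perimeter are denoted by $\M$ and $\P$. For a measurable set $E$, the closed set $\spt E$ consists of all $p$ such that $E\cap B_r(p)$ has positive measure for every $r>0$. For a function $\psi$ with $D\psi\ne0$ we put
$$
 \mathcal L\psi:=\Div\frac{D\psi}{|D\psi|}.
$$
Then $|D\psi|\,\mathcal L\psi$ is the trace of $D^2\psi$ on the hyperplane orthogonal to $D\psi$.

\subsection{A maximum principle for closed sets}

\begin{definition}
Let $H_o\ge0$. A closed set $Z$ has \textbf{property $(M_{H_o})$} at $p\in Z$ if $\mathcal L\psi(p)\le-nH_o$ for every function $\psi$ which is smooth near $p$, satisfies $D\psi(p)\neq0$, and whose restriction to $Z$ has a local maximum at $p$. It has the property in an open set $O$ if it has it at every point of $Z\cap O$.
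\end{definition}

The choice $\psi(x)=-|x-c|$ gives the first of two elementary facts.

\begin{lemma}\label{lem:ball}
Let $Z$ have property $(M_{H_o})$ at $p\in\partial B_r(c)$, where $rH_o>1$. Then $Z$ meets $B_r(c)$ in every neighborhood of $p$.
\end{lemma}

Recall that every sequence of closed sets $Z_k$ has a subsequence which converges to a closed set $Z$ in the sense of Kuratowski. This means that $Z$ contains all cluster points of sequences $p_k\in Z_k$, and that each point of $Z$ is the limit of such a sequence.

\begin{lemma}\label{lem:limit}
Let $Z_k\to Z$, and let $Z_k$ have property $(M_0)$ in $O_k$. If each compact subset of the open set $O$ lies in $O_k$ for large $k$, then $Z$ has property $(M_0)$ in $O$.
\end{lemma}

\begin{proof}
Let $\psi$ be a test function at $p\in Z\cap O$. Subtracting $|x-p|^4$, we may assume that $p$ is the only maximum point on $Z\cap\overline B_\varrho(p)$, where $\overline B_\varrho(p)\subset O$. Maximum points $p_k$ on $Z_k\cap\overline B_\varrho(p)$ then converge to $p$. Hence $\mathcal L\psi(p)=\lim\mathcal L\psi(p_k)\le0$.
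\end{proof}

\subsection{Level sets of solutions}
The next lemma is the only place where Definition \ref{def:sol}\,(a) and (b) enter the nonexistence proof.

\begin{lemma}\label{lem:level}
Let $T$ be an $H$-solution for $\Gamma$, where $H\ge H_o>0$. Suppose that $T=\partial\lk j\rk$ in an open set $O$ disjoint from $\Gamma$. Then for every $k\in\Z$ the set $Z=\spt\{j\le k\}$ has property $(M_{H_o})$ in $O$.
\end{lemma}

\begin{proof}
Let $\psi$ be a test function at $p\in Z\cap O$. Since $D\psi(p)\ne0$, the point $p$ is not interior to $Z$.

\textbf{Case (a).} After shrinking the neighborhood, all graphs pass through $p$. Being ordered, they are tangent there. Put $u_0=-\infty$ and $u_{m+1}=+\infty$. Starting below $u_1$ and adding the jump $\pm1$ of each graph, we assign a value $j_l$ of $j$ to the possibly empty layer between $u_l$ and $u_{l+1}$. Since $p\in Z$, some $j_l$ is at most $k$. Choose a maximal interval $l_1\le l\le l_2$ of such indices, and let $R$ be the closed region between $u_{l_1}$ and $u_{l_2+1}$.

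The function $j$ increases when one leaves $R$ through either bounding graph. The mean curvature vector of such a graph therefore points out of $R$ and has length at least $nH_o$. In particular two bounding graphs cannot agree on an open set. So $R$ is the closure of its interior, and $R\subset Z$ near $p$.

At least one bounding graph is finite, so $D\psi(p)$ is normal to the graphs. Suppose that it points upwards, the other case being symmetric. Then the upper graph $S$ is finite, because otherwise $\psi$ would increase along a vertical segment in $R$. As $\psi|_S$ has a local maximum at $p$,
$$
 0\ge\Delta_S\psi(p)=|D\psi(p)|\big(\mathcal L\psi(p)+nH(p)\big).
$$

\textbf{Case (b).} Suppose that $\mathcal L\psi(p)>-nH_o$. As in Lemma \ref{lem:limit} we may assume that the maximum is strict. Choose a small ball $B$ about $p$ in which $D\psi\neq0$ and $\mathcal L\psi>-nH$. For small $\tau>0$ the set $V=B\cap\{\psi>\psi(p)-\tau\}$ satisfies $Z\cap V\Subset B$. Let $E_l=\{j\le l\}$ for $l\le k$. For almost every $\tau$, the divergence theorem for $D\psi/|D\psi|$ on $E_l\cap V$ gives
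$$
 \int_{E_l\cap V}\mathcal L\psi\,dx\le\P(E_l;V)-\HH^n(E_l\cap\partial V)=\P(E_l;B)-\P(E_l\setminus V;B).
$$
Consequently
$$
 \P(E_l\setminus V;B)-\P(E_l;B)-n\int_{E_l\cap V}H\,dx\le0 .
$$
The inequality is strict for $l=k$, because $E_k\cap V$ has positive measure. By the coarea formula, the sum of the left-hand sides over $l\le k$ is the change in energy when $j$ is replaced by $\max\{j,k+1\}$ on $V$. This change is negative, and the modification is small in $L^1$ if $B$ is small. This contradicts (b).
\end{proof}

\section{The isoperimetric barrier}
The following result is due in substance to Steffen \cite{St1,St2} and Duzaar \& Fuchs \cite{DF}. We include a proof, so that existence and nonexistence refer to the same notion of solution. As in \cite{St2,DS}, one minimizes in a restricted class and shows that the restriction is not attained.

\begin{proposition}\label{prop:exist}
Under condition \eqref{cond} there is an $H$-solution for $\Gamma$.
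\end{proposition}

\begin{proof}
Write $\alpha=\alpha_{n+1}$. After scaling we have $|H|\le1$ and $A:=A_\Gamma\le\alpha/2$. Let $T_o$ be an area minimizing current with boundary $\Gamma$. It has compact support. We minimize
$$
 \E(j):=\M\big(T_o+\partial\lk j\rk\big)-n\int Hj\,dx
$$
among all $j\in BV(\R^{n+1},\Z)$ with $\|j\|_{L^1}\le\alpha$. For such $j$ the sharp Sobolev inequality and the integrality of $j$ give
$$
 \int|Dj|\ge(n+1)\alpha^{\frac1{n+1}}\|j\|_{L^1}^{\frac n{n+1}}\ge(n+1)\|j\|_{L^1}.
$$
Hence
\begin{equation}\label{iso}
 \int|Dj|-n\int Hj\,dx\ge\frac1{n+1}\int|Dj|\ge\alpha^{\frac1{n+1}}\|j\|_{L^1}^{\frac n{n+1}}\ge\|j\|_{L^1}.
\end{equation}
In particular $\E(j)\ge\frac1{n+1}\int|Dj|-A\ge\|j\|_{L^1}-A$.

Let $j^R$ be the restriction of $j$ to $B_R(0)$, extended by zero, and let $m(R)=\|j-j^R\|_{L^1}$. Applying \eqref{iso} to $j-j^R$ we obtain, for almost every large $R$,
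\begin{equation}\label{cut}
 \E(j)\ge\E(j^R)+\alpha^{\frac1{n+1}}m(R)^{\frac n{n+1}}-2\int_{\partial B_R(0)}|j|\,d\HH^n .
\end{equation}
A minimizing sequence is bounded in $BV$. A subsequence converges to some admissible $j$ in $L^1_{\rm loc}$, and in $L^1(\partial B_R(0))$ for almost every $R$. By \eqref{cut} and lower semicontinuity,
$$
 \inf\E\ge\E(j^R)-2\int_{\partial B_R(0)}|j|\,d\HH^n .
$$
Letting $R\to\infty$ along radii for which the last integral tends to zero shows that $j$ is a minimizer. Now \eqref{cut} yields $\alpha^{1/(n+1)}m^{n/(n+1)}\le-2m'$. So $m$ vanishes for large $R$, and $j$ has compact support.

If $\|j\|_{L^1}=\alpha$, then $\E(j)\ge\alpha-A\ge A=\E(0)$, and we may replace $j$ by $0$. Thus there is a minimizer with $\|j\|_{L^1}<\alpha$. The current $T_o+\partial\lk j\rk$ then satisfies (b).
\end{proof}

\section{A periodic minimal graph}
For $x\in\R$ let $d(x):=\dist(x,2\pi\Z)$. For a function $g$ let
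$$
 \mathcal Mg:=\Div\frac{Dg}{\sqrt{1+|Dg|^2}}.
$$

\begin{lemma}\label{lem:scherk}
Let $0<\gamma_o<\pi$ and $b:=\pi\sin^2(\gamma_o/2)$. There is a smooth solution $f(x,z)$ of $\mathcal Mf=0$ in the half-plane $\{z>0\}$ which is $2\pi$-periodic in $x$ and has the following properties.
\begin{enumerate}
\item[(i)] For every $a>0$, the function $f+z\cot\gamma_o$ is bounded on $\{z\ge a\}$.
\item[(ii)] If $w<b$, then $f(x,z)\to-\infty$ as $z\downarrow0$, uniformly on $\{d(x)\le w\}$.
\item[(iii)] If $d(x)>b$, then $f(x,z)\to+\infty$ as $z\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\sin^2(\gamma_o/2)$ and $\theta=1-\mu$. Then $\cos\gamma_o=\theta-\mu$ and $\sin^2\gamma_o=4\theta\mu$. For $u\in\R$ and $t>0$ let $\zeta=\exp(\mathrm iu-t)$ and, with principal values of the argument,
\begin{align*}
 x&=u-2\mu\arg(1-\zeta)-2\theta\arg(1+\zeta),\\
 y&=-t\cos\gamma_o+2\mu\log|1-\zeta|-2\theta\log|1+\zeta|,\\
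 z&=t\sin\gamma_o .
\end{align*}
These are real parts of holomorphic functions of $\mathrm iu-t$. With $Q=\frac{1+\zeta}{1-\zeta}$, the derivatives of these holomorphic functions are
$$
 -\mathrm i\big(\mu Q+\theta Q^{-1}\big),\qquad\theta Q^{-1}-\mu Q,\qquad-\sin\gamma_o .
$$
Their squares add up to zero, so $(x,y,z)$ is a conformal harmonic map. Since $\operatorname{Re}Q>0$, we have $\partial_ux=\operatorname{Re}(\mu Q+\theta Q^{-1})>0$. Moreover $x(u+2\pi,t)=x(u,t)+2\pi$. Hence $(u,t)\mapsto(x,z)$ is a diffeomorphism onto the half-plane, and the surface is a periodic minimal graph $y=f(x,z)$. Property (i) is clear from the formula for $y$.

The function $x$ is odd in $u$, and $x(\pi,t)=\pi$. For fixed $u_o\in(0,\pi)$ we have
$$
 \lim_{t\downarrow0}x(u_o,t)=u_o-\mu(u_o-\pi)-\theta u_o=b .
$$
Consider points with $|x|\le\pi$ and $z\to0$. If $|x|\le w<b$, monotonicity in $u$ gives $|u|<u_o$ eventually, for every $u_o$. Thus $\zeta\to1$ and $y\to-\infty$. If $|x|>b$ is fixed, then likewise $\zeta\to-1$ and $y\to+\infty$. This proves (ii) and (iii).
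\end{proof}

\section{A Liouville theorem at the contact line}
In this section the points of $\R^{n+1}$ are written as $(x,y,z,v)$ with $v\in\R^{n-2}$. For $0<\gamma<\pi$ we consider the wedge of opening angle $\gamma$,
$$
 W_\gamma:=\{z\ge0,\ y\sin\gamma+z\cos\gamma<0\}.
$$

\begin{theorem}\label{thm:liouville}
Let $0\le w<\pi\sin^2(\gamma/2)$, $w'<w$ and $\sigma>0$. Let $Z\subset\{z\ge0\}$ be a closed set which has property $(M_0)$ outside
$$
 F:=\{z=0,\ d(x)\le w'\},
$$
and which satisfies
\begin{equation}\label{box}
 Z\cap W_\gamma\subset\{z\le\sigma,\ d(x)\le w\}.
\end{equation}
Then $Z\subset\{z=0,\ d(x)<w\}$.
\end{theorem}

\begin{proof}
We first show that $Z\subset\{z=0,\ d(x)\le w\}$. Suppose that $p_o=(x_o,y_o,z_o,v_o)\in Z$ satisfies $z_o>0$ or $d(x_o)>w$. Choose $\gamma_o\in(0,\gamma)$ such that $b=\pi\sin^2(\gamma_o/2)>w$. If $z_o=0$, require also $b<d(x_o)$. Let $f$ be given by Lemma \ref{lem:scherk}.

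\textbf{Step 1: Tilting the graph.}
For $0<\eta<\min\{\gamma-\gamma_o,\frac\pi2\}$ we introduce the Euclidean coordinates
$$
 y'=(y+1)\cos\eta-z\sin\eta,\qquad z'=(y+1)\sin\eta+z\cos\eta ,
$$
and define $\Phi:=y'-f(x,z')$ on $\{z'>0\}$.

If $z_o>0$, then $z'(p_o)>0$ for small $\eta$, and $\Phi(p_o)$ has a finite limit as $\eta\downarrow0$. If $z_o=0$, then $y_o\ge0$ by \eqref{box}. So again $z'(p_o)>0$, and $\Phi(p_o)\to-\infty$ by Lemma \ref{lem:scherk}\,(iii). In both cases there is $L>0$, independent of $\eta$, with
\begin{equation}\label{po}
 \Phi(p_o)\le L-2\qquad\text{for all small }\eta .
\end{equation}

We claim that for small $\eta$
\begin{equation}\label{onF}
 \Phi>L\qquad\text{on }F\cap\{z'>0\}.
\end{equation}
On this set $t:=y+1$ is positive and $\Phi=t\cos\eta-f(x,t\sin\eta)$. By Lemma \ref{lem:scherk}\,(i) and (ii) there is $c_o$ with $f(x,z)\le c_o(1+z)$ whenever $d(x)\le w$. Thus $\Phi\ge t/2-c_o$ for small $\eta$, which settles the range $t>2(L+c_o)$. In the remaining range $\Phi\ge-f(x,t\sin\eta)$, and this tends to $+\infty$ uniformly as $\eta\downarrow0$ by Lemma \ref{lem:scherk}\,(ii). We now fix $\eta$ such that \eqref{po} and \eqref{onF} hold.

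\textbf{Step 2: The sublevel set.}
Let $Y:=\{p\in Z: z'>0,\ \Phi\le L\}$. We show that on $Y$ the coordinates $y,z$ are bounded and $z'$ is bounded below by a positive constant.

Outside $W_\gamma$ the pair $(y,z)$ lies in the convex cone generated by $(1,0)$ and $(-\cos\gamma,\sin\gamma)$. The linear part of $z'$ takes the positive values $\sin\eta$ and $\sin(\gamma-\eta)$ on these generators. Hence $z'\ge\sin\eta$ on the cone. Lemma \ref{lem:scherk}\,(i) then gives
$$
 \Phi\ge y'+z'\cot\gamma_o-C=\frac{(y+1)\sin(\gamma_o+\eta)+z\cos(\gamma_o+\eta)}{\sin\gamma_o}-C .
$$
The linear part of the numerator takes the positive values $\sin(\gamma_o+\eta)$ and $\sin(\gamma-\gamma_o-\eta)$ on the generators. So $y$ and $z$ are bounded on $Y\setminus W_\gamma$.

On $Y\cap W_\gamma$ we have $z\le\sigma$ and $d(x)\le w$ by \eqref{box}. The definition of $W_\gamma$ and the condition $z'>0$ give $-1-\sigma\cot\eta\le y\le\sigma|\cot\gamma|$. So $y'$ is bounded there. By Lemma \ref{lem:scherk}\,(ii), the bound $\Phi\le L$ keeps $z'$ away from zero.

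Thus $Y$ is closed and lies in a slab $\{a\le z'\le a'\}$ with $a>0$. It contains $p_o$, and by \eqref{onF} it is disjoint from $F$.

\textbf{Step 3: A strict barrier.}
On the strip $a\le z'\le a'$ all derivatives of $f$ are bounded, by periodicity. The linearization of $\mathcal M$ at $f$ has the form $\partial_i(a^{ik}\partial_k\,\cdot\,)$, with smooth, bounded and uniformly elliptic coefficients. It maps $\exp(\lambda z')$ to a function with a positive lower bound if $\lambda$ is large. For small $\delta>0$ the function $\tilde f:=f+\delta\exp(\lambda z')$ therefore satisfies
$$
 0\le\tilde f-f\le1\quad\text{and}\quad\mathcal M\tilde f\ge c_1>0
$$
on the strip. Let $\beta(x,v):=(1+x^2+|v|^2)^{1/2}$. Its first and second derivatives are bounded. For small $\tau>0$ the function $g:=\tilde f-\tau\beta$ of $(x,z',v)$ thus satisfies $\mathcal Mg>0$ for $a\le z'\le a'$. We also require $\tau\beta(p_o)\le\frac12$.

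By Step 2 and the growth of $\beta$, the function $\psi:=g-y'$ attains its maximum over $Y$ at some point $p$. We have
$$
 \Phi(p)\le1-\psi(p)\le1-\psi(p_o)\le1+\Phi(p_o)+\tfrac12<L .
$$
So $Y$ and $Z$ coincide near $p$, and $\psi|_Z$ has a local maximum at $p\notin F$. But $\mathcal L\psi=\mathcal Mg>0$, which contradicts $(M_0)$.

\textbf{Step 4: The edges of the strips.}
We now know that $Z\subset\{z=0,\ d(x)\le w\}$. Suppose that a point $p\in Z$ has $d(x)=w$. By periodicity and reflection we may assume $x=w$. Since $w<\pi$, the function $\psi=x+z^2$ has a local maximum on $Z$ at $p$. As $p\notin F$ and $\mathcal L\psi(p)=2$, this again contradicts $(M_0)$.
\end{proof}

\section{Construction of the boundary}\label{sec:constr}
We treat Theorems \ref{main} and \ref{main2} together. In the \textbf{spherical case} let $K=B_1(0)$ with pole $e$. In the \textbf{flat case} let $K=\{x_{n+1}>0\}$ with pole $0$. Put $\Sigma=\partial K$, and let $h$ be the signed distance to $\Sigma$, positive in $K$. Let $(s,\xi)$, $\xi\in S^{n-1}$, be geodesic polar coordinates on $\Sigma$ about the pole. We extend them to a neighborhood of $\Sigma$, constant along normals.

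\subsection{The lenses}
For $0\le s<s_*$ let $D_s:=B_1(c_s)$, with the following data:
$$
\begin{array}{llll}
 \text{spherical case:}&s_*=\frac\pi2,&c_s=2\cos s\;e,&\gamma(s)=2s,\\[3pt]
 \text{flat case:}&s_*=1,&c_s=-\sqrt{1-s^2}\;e,&\gamma(s)=\arcsin s .
\end{array}
$$
Then $\overline D_s\cap\Sigma$ is the closed geodesic ball of radius $s$ about the pole. We have $D_0\cap\overline K=\varnothing$, and $c_s\to0$ as $s\to s_*$. For $s>0$ the outer unit normal of $D_s$ along $\Sigma\cap\partial D_s$ is
\begin{equation}\label{normal}
 \sin\gamma(s)\,Ds+\cos\gamma(s)\,Dh,
\end{equation}
where $Ds$ and $Dh$ are the gradients of the coordinates.

We put $\theta_*(s):=\cos^2(\gamma(s)/2)$. This function is decreasing, with $\theta_*(0)=1$. It equals $x_{n+1}^2$ in the spherical case and $\frac12(1+\sqrt{1-s^2})$ in the flat case. Hence
\begin{equation}\label{astar}
 a_*:=\int_{\Sigma\cap\{s<s_*\}}\theta_*\,d\HH^n=
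 \begin{cases}\frac12\alpha_{n+1}&\text{in the spherical case,}\\[2pt]
 \frac12\alpha_n+\frac14\alpha_{n+1}&\text{in the flat case.}\end{cases}
\end{equation}

Given $\eps>0$, let $H_o:=1+\eps$ and fix $r\in(1/H_o,1)$. Choose $0<s_1<s_2<s_*$ with $|c_{s_1}|<1-r$, so that
\begin{equation}\label{inball}
 \overline B_r(0)\subset D_{s_1}.
\end{equation}

\subsection{The teeth}
Choose $\delta>0$ and a smooth function $\chi\colon S^{n-1}\to[0,1]$ with $\chi(\pm e_1)=1$ such that
\begin{equation}\label{small}
 \int_{\Sigma\cap\{s\le s_2\}}\Big(\frac{2\delta}\pi+\chi(\xi)\Big)\,d\HH^n<\eps .
\end{equation}
For $N\in\mathbb N$ define
$$
 w(s,\xi):=\pi\big(1-\theta_*(s)-\chi(\xi)\big)-\delta,\qquad d_N(\xi):=d(N\xi_1).
$$
The function $w$ is increasing in $s$. It is negative for small $s$ and for $\xi$ near $\pm e_1$. The set of \textbf{teeth} is
$$
 \Lambda_N:=\{p\in\Sigma:\ s\le s_2,\ d_N(\xi)\ge w(s,\xi)-\delta\}.
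$$
It is compact, star-shaped about the pole, and contains a neighborhood of the pole. The gaps between the teeth are covered by the set
$$
 G_N:=\{0\le h<1/N,\ s<s_2,\ d_N(\xi)<w(s,\xi)\},
$$
which is relatively open in $\overline K$. In particular
\begin{equation}\label{gaps}
 (\Sigma\setminus\Lambda_N)\cap\overline D_{s_1}\subset G_N .
\end{equation}

\begin{lemma}\label{lem:area}
For all large $N$ there is a real analytic function $\varrho\colon S^{n-1}\to(0,s_*)$ such that $\Omega:=\Sigma\cap\{s<\varrho(\xi)\}$ contains $\Lambda_N$ and satisfies $\HH^n(\Omega)<a_*+\eps$.
\end{lemma}

\begin{proof}
The distribution of $\xi_1$ on $S^{n-1}$ is absolutely continuous. By the Riemann--Lebesgue lemma, the pairs $(\xi,N\xi_1\bmod2\pi)$ become equidistributed in $S^{n-1}\times\R/2\pi\Z$. Therefore
$$
 \lim_{N\to\infty}\HH^n(\Lambda_N)=\int_{\Sigma\cap\{s\le s_2\}}\Big(1-\frac{(w-\delta)_+}\pi\Big)d\HH^n
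 \le\int_{\Sigma\cap\{s\le s_2\}}\Big(\theta_*+\frac{2\delta}\pi+\chi\Big)d\HH^n .
$$
By \eqref{astar} and \eqref{small} this is less than $a_*+\eps$.

The radial function of $\Lambda_N$ is positive, upper semicontinuous and at most $s_2$. It is thus the decreasing limit of continuous functions which are strictly larger than it and smaller than $s_*$. We take one of these for which the enclosed area is less than $a_*+\eps$, and approximate it uniformly by a polynomial.
\end{proof}

\section{The sweeping argument}

\begin{theorem}\label{thm:sweep}
For all sufficiently large $N$ the following holds. Let $X\subset\Sigma\setminus\Lambda_N$ be closed, and let $C\subset\overline K$ be a closed set with property $(M_{H_o})$ in $\R^{n+1}\setminus X$. Then $C\cap K=\varnothing$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The first contact.}
We claim that for large $N$ every such set $C$ satisfies
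\begin{equation}\label{claim}
 C\cap\overline D_{s_1}\subset G_N .
\end{equation}
Otherwise there are counterexamples $C_N,X_N$ for a sequence $N\to\infty$. The set $C_N\setminus G_N$ is closed. Let $t_N\in[0,s_1]$ be the smallest parameter for which it meets $\overline D_{t_N}$, and let $p_N$ be a common point. By minimality, or by $D_0\cap\overline K=\varnothing$ if $t_N=0$, we have
\begin{equation}\label{contact}
 C_N\cap D_{t_N}\subset G_N,\qquad p_N\in(C_N\cap\partial D_{t_N})\setminus G_N .
\end{equation}
By \eqref{gaps} we have $p_N\notin X_N$. If $p_N\notin\overline G_N$, then $C_N$ avoids $D_{t_N}$ near $p_N$. This contradicts Lemma \ref{lem:ball}, since $H_o>1$. Hence $p_N\in\overline G_N$, which gives $h(p_N)\le1/N$ and $w(p_N)\ge0$.

Along a subsequence, $t_N\to\bar s\le s_1$ and $p_N\to\bar p\in\Sigma\cap\partial D_{\bar s}$. Thus $s(\bar p)=\bar s$. Since $w(p_N)\ge0$, we have $\bar s>0$ and $\xi(\bar p)\neq\pm e_1$. Put
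$$
 \gamma:=\gamma(\bar s)\in(0,\pi),\qquad\kappa:=|D\xi_1(\bar p)|>0,\qquad\bar w:=w(\bar p).
$$
By the definition of $w$,
\begin{equation}\label{wbar}
 0\le\bar w\le\pi\sin^2(\gamma/2)-\delta .
\end{equation}

\textbf{Step 2: Rescaling.}
Let $q_N\in\Sigma\cap\partial D_{t_N}$ be the point with $\xi(q_N)=\xi(p_N)$. The surfaces $\Sigma$ and $\partial D_{\bar s}$ meet transversally, so $|p_N-q_N|=O(1/N)$. Choose $x_N\in[-\pi,\pi]$ with $N\xi_1(q_N)\equiv x_N$ modulo $2\pi$.

At $\bar p$ the vectors $D\xi_1/\kappa$, $Ds$ and $Dh$ are orthonormal. We take them as the directions of the $x$-, $y$- and $z$-axes, and rescale by
$$
 p\longmapsto\kappa N(p-q_N)+(x_N,0,0,0).
$$
By Taylor expansion, the following convergences hold locally uniformly in the new coordinates:
$$
 d_N\to d(x),\qquad\kappa Nh\to z,\qquad w\to\bar w .
$$
By \eqref{normal}, the rescaled balls $D_{t_N}$ converge to the half-space $\{y\sin\gamma+z\cos\gamma<0\}$. Passing to a subsequence, the rescaled sets $C_N$ converge to a closed set $Z\subset\{z\ge0\}$. The first relation in \eqref{contact} yields
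$$
 Z\cap W_\gamma\subset\{z\le\kappa,\ d(x)\le\bar w\}.
$$
Since $\bar s<s_2$, near $\bar p$ we have $X_N\subset\{h=0,\ d_N<w-\delta\}$. All cluster points of the rescaled sets $X_N$ therefore lie in $F=\{z=0,\ d(x)\le\bar w-\delta\}$. Property $(M_{H_o})$ implies $(M_0)$, and the latter is invariant under rescaling. By Lemma \ref{lem:limit}, $Z$ has property $(M_0)$ outside $F$.

In view of \eqref{wbar}, Theorem \ref{thm:liouville} applies and gives $Z\subset\{z=0,\ d(x)<\bar w\}$. On the other hand, the rescaled points $p_N$ are bounded. Since $p_N\notin G_N$, they have a cluster point in $Z$ with $z\ge\kappa$ or $d(x)\ge\bar w$. This contradiction proves \eqref{claim}.

\textbf{Step 3: A large ball in $K$ which avoids $C$.}
In the spherical case, $\overline B_r(0)$ is disjoint from $G_N$ once $1/N<1-r$. By \eqref{inball} and \eqref{claim} it is then disjoint from $C$.

In the flat case, take $N>1/r$ so large that the cylinder
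$$
 \{x_1^2+\dots+x_n^2\le r^2,\ 0\le x_{n+1}\le1/N\}
$$
lies in $D_{s_1}$. This is possible by \eqref{inball}. By \eqref{claim}, the closed set $C\setminus G_N$ meets neither this cylinder nor $\overline B_r(0)$. Suppose that it meets $\overline B_r(te)$ for some smallest $t>0$. The contact point then has $x_{n+1}>1/N$, so it lies outside $\overline G_N\cup X$. This contradicts Lemma \ref{lem:ball}. Hence $\overline B_r(2re)$ avoids $C\setminus G_N$. It also avoids $G_N$, and therefore $C$.

\textbf{Step 4: Conclusion.}
The centers $c$ with $\overline B_r(c)\subset K$ form a convex set. By Step 3, one of these balls avoids $C$. Move its center along a segment to any other such center. By Lemma \ref{lem:ball} there can be no first contact with $C$. So all these balls avoid $C$, and they cover $K$.
\end{proof}

\section{Nonexistence; proof of Theorems \ref{main} and \ref{main2}}
Fix $N$ so large that Lemma \ref{lem:area} and Theorem \ref{thm:sweep} apply, and let $\Omega$ be the domain of Lemma \ref{lem:area}. By \eqref{astar} it satisfies the asserted area bound. Let $T_o$ be the current of integration over $\Omega$, oriented by the normal which points into $K$, and let $\Gamma=\partial T_o$.

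Suppose that $T$ is an $H$-solution for $\Gamma$ with $H\ge H_o=1+\eps$. Since $T-T_o$ is a cycle with compact support and finite mass, we can write
$$
 T=T_o+\partial\lk j\rk
$$
with a compactly supported $j\in BV(\R^{n+1},\Z)$. Outside $\overline\Omega$ we have $T=\partial\lk j\rk$. By Lemma \ref{lem:level}, every set $\spt\{j\le k\}$ has property $(M_{H_o})$ there.

\textbf{Step 1: $j\ge0$ almost everywhere outside $K$.}
Otherwise the function $\psi=-h$ has a positive maximum on the compact set $\spt\{j\le-1\}$. The maximum point lies outside $\overline K$, where $\mathcal L\psi\ge0$. This contradicts $(M_{H_o})$.

\textbf{Step 2: $j\ge1$ almost everywhere in $K$.}
Let $C:=\spt(K\cap\{j\le0\})$ and $X:=\Sigma\setminus\Omega$. In $K$ the set $C$ agrees with $\spt\{j\le0\}$, so it has property $(M_{H_o})$ there.

Now let $O$ be a ball about a point of $\Omega$ which is disjoint from $X$. By our choice of orientation, $T_o=-\partial\lk\mathbf 1_K\rk$ in $O$. Hence $T=\partial\lk j-\mathbf 1_K\rk$ in $O$. By Step 1,
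$$
 \{j-\mathbf 1_K\le-1\}=K\cap\{j\le0\}
$$
up to a null set. Lemma \ref{lem:level} thus shows that $C$ has property $(M_{H_o})$ in $O$ as well. So $C$ has this property in $\R^{n+1}\setminus X$, and Theorem \ref{thm:sweep} gives $C\cap K=\varnothing$.

\textbf{Step 3: The flat case.}
Here $K$ is unbounded, so Step 2 contradicts the compact support of $j$. This excludes $H\ge1+\eps$. Reflection in $\Sigma$ fixes $\Gamma$ and reverses the orientation of $\R^{n+1}$. It turns an $H$-solution into a solution for the negative of the reflected function $H$. So $H\le-1-\eps$ is excluded too. A continuous function with $\inf|H|\ge1+\eps$ has constant sign, and Theorem \ref{main2} follows.

\textbf{Step 4: The spherical case.}
By Step 2 the set $Z=\spt\{j\le0\}$ is disjoint from $\overline B_r(0)$. It contains the exterior of a large ball. There is thus a smallest $t>0$ for which $\overline B_r(-te)$ meets $Z$. This ball does not meet $\overline\Omega$, because $|p+te|\ge1>r$ for all $p$ in the upper hemisphere. So $Z$ has property $(M_{H_o})$ at the contact point, in contradiction to Lemma \ref{lem:ball}.

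Finally, for $H\equiv1+\eps$ we have
$$
 H^nA_\Gamma<(1+\eps)^n\big(\tfrac12\alpha_{n+1}+\eps\big).
$$
Since $\eps$ is arbitrary, no constant larger than $\frac12\alpha_{n+1}$ is admissible in \eqref{cond}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
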